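\documentclass[12pt,leqno]{amsart}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cspan}{\overline{span}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
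\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Daugavet renormings of arbitrary Banach spaces]{Daugavet renormings of arbitrary Banach spaces and an obstruction to super Daugavet points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite dimensional Banach space has an equivalent norm for which both the space and its dual contain a Daugavet point. For super Daugavet points the situation is different. Every space containing an unconditional basic sequence, in particular $\ell_1$, can be renormed with such a point, but there is an infinite dimensional reflexive space which cannot. This answers two questions of Haller, Langemets, Perreau and Veeorg, and a question of Mart\'in, Perreau and Rueda Zoca.
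\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with what the existence of a Daugavet point, or of a super Daugavet point, says about the isomorphic structure of a Banach space. All spaces are real. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$. A \emph{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open half-space.

\begin{definition}[\cite{AHLP,MPRZ}]
An element $x\in S_X$ is called
\begin{enumerate}
\item a \emph{Daugavet point} if $\sup_{y\in V}\norm{x-y}=2$ whenever $V$ is a slice of $B_X$;
\item a \emph{super Daugavet point} if the same holds whenever $V$ is a non-empty relatively weakly open subset of $B_X$.
\end{enumerate}
If only the sets $V$ containing $x$ are considered, one obtains \emph{$\Delta$-points} and \emph{super $\Delta$-points}, respectively.
\end{definition}

In a dual space, each of these notions has a weaker weak$^*$ variant.

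Abrahamsen et al.\ \cite[Theorem~4.1]{AALMPPV} renormed every infinite dimensional space with a $\Delta$-point, and every space without the Schur property with a super $\Delta$-point. They also obtained a Daugavet point in a renorming of $\ell_1$. Since Daugavet points do not pass to superspaces, they are harder to produce in general. The main theorem of Haller, Langemets, Perreau and Veeorg \cite[Theorem~1.1]{HLPV} treats spaces with a weakly null unconditional basis $(e_n)$. It gives an equivalent norm for which $e_1$ is a super Daugavet point and $e_1^*$ is a weak$^*$ super Daugavet point of $\cspan\{e_n^*\}$. They deduced that a complemented unconditional basic sequence suffices for a renorming with a Daugavet point in the space and a weak$^*$ Daugavet point in the dual \cite[Theorem~1.2]{HLPV}. Particular spaces have since been renormed with large sets of such points (see \cite{CIL+} for $L_\infty[0,1]$), but we know of no later general result.

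Two questions are left open in \cite[Section~4]{HLPV}: whether every infinite dimensional space can be renormed with a Daugavet point, and whether $\ell_1$ can be renormed with a super Daugavet point. Behind both lies \cite[Question~7.7]{MPRZ}, which asks for isomorphic obstructions to these two kinds of points. Our first theorem says that for Daugavet points the only obstruction is finite dimension. It also removes the restriction concerning the Schur property from \cite{AALMPPV}.

\begin{theorem}\label{thm:A}
Let $X$ be an infinite dimensional Banach space, and let $e\in X$ and $e^*\in X^*$ satisfy $e^*(e)=1$. There is an equivalent norm on $X$ for which $e$ is a Daugavet point and a super $\Delta$-point of $X$, and $e^*$ is a Daugavet point and a super $\Delta$-point of $X^*$.
\end{theorem}

Here and below, conclusions in $X^*$ refer to all slices and to the weak topology, not only to their weak$^*$ versions. The second theorem shows that a super Daugavet renorming requires neither weak nullity, nor a basis, nor complementation.

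\begin{theorem}\label{thm:B}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ contains an unconditional basic sequence, then $X$ can be renormed with a super Daugavet point.
\item If $X$ has an infinite dimensional quotient with an unconditional basis, then $X$ can be renormed so that $X^*$ has a super Daugavet point.
\item If $X$ contains a complemented unconditional basic sequence, and $e\in X$, $e^*\in X^*$ satisfy $e^*(e)=1$, then $X$ can be renormed so that $e$ and $e^*$ are super Daugavet points of $X$ and $X^*$.
\end{enumerate}
\end{theorem}

These results suggest that every infinite dimensional space might have a super Daugavet renorming. Our third theorem disproves this.

\begin{theorem}\label{thm:C}
There is an infinite dimensional reflexive Banach space $\X$ with a Schauder basis such that neither $\X$ nor any of its closed subspaces has an equivalent norm with a super Daugavet point.
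\end{theorem}

By reflexivity, $\X^*$ cannot be renormed with a weak$^*$ super Daugavet point in its dual. So neither half of \cite[Theorem~1.1]{HLPV} extends to all spaces with a weakly null basis.

The paper is organized as follows. Section~\ref{sec:sequences} provides a substitute for weakly null sequences which is available in every space. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:renormings}, and Theorem~\ref{thm:C} in Section~\ref{sec:obstruction}. There we also show that the hypothesis of Theorem~\ref{thm:B}~(i), although it cannot be dropped, is not a necessary condition.

Our notation is that of \cite{AK}. We use the following classical theorems, for which see \cite{AK,Diestel}. Every bounded sequence has a subsequence which is weakly Cauchy or equivalent to the unit vector basis of $\ell_1$ (Rosenthal). The dual of an infinite dimensional space contains a normalized weak$^*$ null sequence (Josefson--Nissenzweig). A seminormalized weakly null sequence has a basic subsequence, which in a space with a basis can be taken equivalent to a block sequence (Bessaga--Pe{\l}czy\'nski). A space with a shrinking and boundedly complete basis is reflexive (James).

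\section{Weakly clustering sequences}\label{sec:sequences}

Call a sequence $(u_n)$ \emph{weakly clustering} if it is seminormalized and $0$ belongs to the weak closure of $\{u_n\}$. The property survives the removal of finitely many terms. If such a sequence is split into two subsequences, one of them is weakly clustering. Moreover, $0$ belongs to the weak closure of $\{t_nu_n\}$ for every bounded scalar sequence $(t_n)$.

Let $H_0:=(\sum_k\ell_2^k)_{c_0}$ and $H:=H_0^*=(\sum_k\ell_2^k)_{\ell_1}$. The unit vectors $(h_{k,i})_{i\le k}$ form an unconditional basis of $H$, and this basis is weakly clustering. Indeed, for $\varphi_1,\dots,\varphi_m\in B_{H^*}$ we have
\[
\sum_{i\le k}\sum_{l\le m}\varphi_l(h_{k,i})^2\le m,
\]
so $\max_l\abs{\varphi_l(h_{k,i})}\le\sqrt{m/k}$ for some $i\le k$.

By Khintchine's inequality, the spaces $\ell_2^k$ embed uniformly into the spaces $\ell_1^{2^k}$. The resulting diagonal embedding of $H$ into $\ell_1$ is the adjoint of an operator from $c_0$ to $H_0$, which is therefore onto. If $(x_n^*)\subset X^*$ is weak$^*$ null and equivalent to the unit vector basis of $\ell_1$, then $x\mapsto(x_n^*(x))$ maps $X$ onto $c_0$ for the same reason. In this case $H_0$ is thus a quotient of $X$.

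\begin{lemma}\label{lem:sequences}
Let $X$ be an infinite dimensional Banach space.
\begin{enumerate}
\item $X$ contains a weakly clustering basic sequence. It can be chosen unconditional if $X$ contains an unconditional basic sequence.
\item If $X$ has an infinite dimensional quotient with an unconditional basis, then it has a quotient with an unconditional basis whose biorthogonal functionals are weakly clustering.
\item There is a bounded biorthogonal system $(w_n,g_n)$ in $X\times X^*$ such that $(g_n)$ is weak$^*$ null and weakly clustering.
\end{enumerate}
\end{lemma}

\begin{proof}
A seminormalized unconditional basic sequence which is not weakly null has a subsequence equivalent to the unit vector basis of $\ell_1$. We use this in (i) and (ii).

(i) If $X$ contains $\ell_1$, then it contains $H$. Otherwise, apply Rosenthal's theorem to a bounded separated sequence and take differences. This gives a seminormalized weakly null sequence, which has a basic subsequence. Moreover, in this case every normalized unconditional basic sequence in $X$ is weakly null.

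(ii) Normalize the basis of the given quotient. Its biorthogonal functionals are weak$^*$ null. If they are weakly null, we are done. If not, $H_0$ is a further quotient.

(iii) If there is a surjection $Q\colon X\to H_0$, let the $g_n$ enumerate the functionals $Q^*h_{k,i}$, and let the $w_n$ be bounded preimages of the unit vectors of $H_0$.

Otherwise, the theorems of Josefson--Nissenzweig and Rosenthal give a normalized weak$^*$ null weakly Cauchy sequence in $X^*$. It has a separated subsequence, so taking differences we obtain a normalized weakly null sequence $(x_n^*)$. Choose $x_n\in2B_X$ with $x_n^*(x_n)=1$. Passing to subsequences, we may assume that $\gamma_m:=\lim_nx_m^*(x_n)$ exists for every $m$, and that
\[
\abs{x_n^*(x_m)}\le2^{-n}\quad\text{and}\quad\abs{x_m^*(x_n)-\gamma_m}\le2^{-n}\qquad(m<n).
\]
Put $g_n:=x_{2n}^*$ and $y_n:=x_{2n}-x_{2n-1}$. Then $\abs{g_m(y_n)-\delta_{mn}}\le2\cdot4^{-m}$ for all $m,n$. Define $S\colon\ell_1\to X$ and $T\colon\ell_1\to\ell_1$ by $Sa:=\sum a_ny_n$ and $Ta:=(g_m(Sa))_m$. As $\norm{T-I}\le2/3$, the operator $T$ is invertible. Let $w_n$ be the image of the $n$-th unit vector under $ST^{-1}$.
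\end{proof}

\section{Renormings}\label{sec:renormings}

In Theorem~\ref{thm:A} and Theorem~\ref{thm:B}~(iii), it suffices to find a norm $\nnorm{\cdot}$ that works for one pair $(x,x^*)$ with $x^*(x)=1$. Indeed, all closed hyperplanes of $X$ are isomorphic, so there is an automorphism $T$ of $X$ with $Te=x$ and $T(\ker e^*)=\ker x^*$. Then $T^*x^*=e^*$, and the norm $\nnorm{T\,\cdot\,}$ works for $(e,e^*)$.

\subsection{Daugavet points}

We place points $e_1+2u_n$ in the unit ball, as is done with the basis vectors in \cite{HLPV}; the device goes back to \cite{DKR+,AALMPPV}. We also borrow from \cite{HLPV} the idea that an extra coordinate can put the rest of the ball at distance $2$ from a given point. The construction is carried out in the space and in the dual at once, along two sequences which annihilate each other.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: coordinates.} Take $(w_n,g_n)$ from Lemma~\ref{lem:sequences}~(iii). Keeping only the even or only the odd terms, we may assume that $\bigcap_n\ker g_n$ is infinite dimensional. Choose a weakly clustering basic sequence in this subspace, and extend its biorthogonal functionals to a bounded sequence in $X^*$. Denote the first four pairs by $(e_i,e_i^*)$, $i\le4$, and the remaining ones by $(u_n,f_n)$.

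Let $Y:=\bigcap_{i\le4}\ker e_i^*$, so that $X=\spn\{e_1,\dots,e_4\}\oplus Y$. We identify $Y^*$ with the annihilator of $e_1,\dots,e_4$. Then $u_n\in Y$ and $f_n,g_n\in Y^*$. Replace each $w_n$ by its component in $Y$, and replace $(u_n,f_n)$ by $(tu_n,f_n/t)$ for a large constant $t$. For all $m,n$ we now have
\[
f_m(u_n)=g_m(w_n)=\delta_{mn},\qquad g_m(u_n)=0,\qquad\abs{f_m(w_n)}\le1.
\]

\emph{Step 2: the norm.} Let $R:=\sup_n\norm{f_n}$ and put
\begin{align*}
L&:=\Big\{\sum_n\lambda_ng_n:\ \lambda_n\ge0,\ \sum_n\lambda_n\le1\Big\},\\
M&:=\{k\in Y^*:\ \norm{k}\le R,\ \abs{k(w_n)}\le1\text{ and }\abs{k(u_m-u_n)}\le1\text{ for all }m,n\}.
\end{align*}
The set $L$ is weak$^*$ compact because $(g_n)$ is weak$^*$ null. It equals the norm closed convex hull of $\{g_n\}$, since this hull contains $0$ by Mazur's theorem. The set $M$ is weak$^*$ compact and absolutely convex, is a norm neighborhood of $0$ in $Y^*$, and contains every $f_n$.

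Let $X_1:=\ker e_1^*$, and identify $X_1^*$ with the annihilator of $e_1$. By the above,
\[
G:=\conv\big(\{\pm e_2^*\}\cup\pm(e_3^*+2L)\cup(\pm e_4^*+M)\big)
\]
is the dual unit ball of an equivalent norm $\abs{\cdot}$ on $X_1$. Let $B_1$ be the unit ball of $(X_1,\abs{\cdot})$ and set
\[
B:=\cconv\big(B_1\cup\{\pm(e_1+2u_n):n\in\N\}\big).
\]
Since $B$ is weakly closed, it contains $e_1$. So $B$ is the unit ball of an equivalent norm $\nnorm{\cdot}$ on $X$, and
\begin{equation}\label{eq:dualnorm}
\nnorm{ae_1^*+f}=\max\Big\{\abs{f},\ \sup_n\abs{a+2f(u_n)}\Big\}\qquad(a\in\R,\ f\in X_1^*).
\end{equation}
Let $B^*$ be the dual unit ball. We show that $e_1$ and $\psi:=e_1^*+e_3^*$ have the required properties. Note that $\psi\in B^*$ and $\psi(e_1)=1$.

\emph{Step 3: the point $e_1$.} The only restriction that $G$ imposes on the $e_2$-coordinate of $x\in B_1$ is $\abs{e_2^*(x)}\le1$. Hence $B=\cconv D$, where
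\[
D:=\{x\in B_1:\ \abs{e_2^*(x)}=1\}\cup\{\pm(e_1+2u_n):n\in\N\}.
\]
By \eqref{eq:dualnorm}, the functionals $e_1^*\pm e_2^*$ and $e_1^*-f_n$ belong to $B^*$. They all equal $1$ at $e_1$, and at each point of $D$ one of them equals $-1$. So all points of $D$ are at distance $2$ from $e_1$. Every slice of $B$ meets $D$, and thus $e_1$ is a Daugavet point. It is a super $\Delta$-point because it lies in the weak closure of $\{e_1+2u_n\}\subset D$.

\emph{Step 4: the point $\psi$.} Let $D^*$ be the set of those $ae_1^*+f\in B^*$ for which
\[
f\in\{\pm e_2^*\}\cup\{\pm(e_3^*+2g_n):n\in\N\}\cup(\pm e_4^*+M).
\]
Testing against $G$ shows that the vectors $e_3\pm e_2$, $e_3\pm e_4$ and $e_3-w_n$ belong to $B_1$. The functional $\psi$ equals $1$ at all of them, while each element of $D^*$ equals $-1$ at one of them. So all points of $D^*$ are at distance $2$ from $\psi$. As $\psi+2g_n\in D^*$ for every $n$, it follows that $\psi$ is a super $\Delta$-point.

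It remains to prove that $B^*$ is the norm closed convex hull of $D^*$. Let $ae_1^*+f\in B^*$. Since $f\in G$, we can write
\[
f=(1-t)f'+t(se_4^*+k),
\]
where $t\in[0,1]$, $\abs{s}\le1$, $k\in M$ and $f'\in\cconv\{\pm e_2^*,\pm(e_3^*+2g_n):n\in\N\}$. Then $f(u_n)=tk(u_n)$ for all $n$. Put $\alpha:=\inf_nk(u_n)$ and $\beta:=\sup_nk(u_n)$. The interval $J:=[-1-2\alpha,1-2\beta]$ is non-empty because $\beta-\alpha\le1$, and \eqref{eq:dualnorm} gives
\[
a\in[-1-2t\alpha,\,1-2t\beta]=(1-t)[-1,1]+tJ.
\]
Write $a=(1-t)a'+ta''$ with $\abs{a'}\le1$ and $a''\in J$. Then $ae_1^*+f$ lies in the norm closed convex hull of the functionals
\[
a'e_1^*\pm e_2^*,\qquad a'e_1^*\pm(e_3^*+2g_n),\qquad a''e_1^*\pm e_4^*+k,
\]
and these belong to $D^*$ by \eqref{eq:dualnorm}. Hence $\psi$ is a Daugavet point.
\end{proof}

\subsection{Super Daugavet points}

In \cite{HLPV}, a finitely supported vector is pushed along a distant basis vector until it is at distance $2$ from $e_1$. The next lemma shows that for an order unit norm such a push needs no disjointness of supports.

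\begin{lemma}\label{lem:orderunit}
Let $X=\R e\oplus Y$ be a Banach space whose norm has the form
\begin{equation}\label{eq:orderunit}
se+y\longmapsto\max\{s+N(y),\,-s+N(-y)\},
\end{equation}
where $N\colon Y\to[0,\infty)$ is sublinear. If $N$ vanishes on a weakly clustering sequence $(u_n)\subset Y$, then $e$ is a super Daugavet point.
\end{lemma}

\begin{proof}
Put $p(se+y):=s+N(y)$, so that $p$ is sublinear and $\norm{x}=\max\{p(x),p(-x)\}$. We have $p(u_n)=0$ and $p(-u_n)=\norm{u_n}\ge\delta$ for some $\delta>0$. Let $z\in B_X$. For $t\ge0$,
\[
p(z+tu_n)\le1\quad\text{and}\quad p(-z-tu_n)\ge t\delta-1.
\]
By continuity, there is $t_n\in[0,2/\delta]$ such that $z_n:=z+t_nu_n$ satisfies $p(-z_n)=1$. Then $z_n\in B_X$ and $\norm{e-z_n}\ge p(e-z_n)=2$. Since $(t_n)$ is bounded, every weak neighborhood of $z$ contains some $z_n$.
\end{proof}

\begin{proposition}\label{prop:normal}
Suppose that $X$ contains a weakly clustering basic sequence $(u_n)$ such that, for some constant $\kappa$,
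\begin{equation}\label{eq:normal}
\Big\|\sum a_nu_n\Big\|\le\kappa\Big\|\sum b_nu_n\Big\|\qquad\text{whenever }(a_n),(b_n)\in c_{00}\text{ and }0\le a_n\le b_n.
\end{equation}
Then $X$ can be renormed with a super Daugavet point.
\end{proposition}

\begin{proof}
After removing the first term, we may assume that $(u_n)$ lies in a closed hyperplane $Y$. Write $X=\R e\oplus Y$. Let $C$ be the convex cone generated by $(u_n)$ and put $N(y):=\dist(y,C)$. Then $N$ is sublinear, $N(u_n)=0$ and $N(y)\le\norm{y}$. For $c,c'\in C$,
\[
\norm{y}\le\norm{y-c}+\kappa\norm{c+c'}\le(1+\kappa)\big(\norm{y-c}+\norm{-y-c'}\big).
\]
Thus $\norm{y}\le(1+\kappa)(N(y)+N(-y))$. The expression \eqref{eq:orderunit} dominates both $\abs{s}$ and $\frac12(N(y)+N(-y))$, so it is an equivalent norm on $X$. Now apply Lemma~\ref{lem:orderunit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Combine Lemma~\ref{lem:sequences}~(i) with Proposition~\ref{prop:normal}.

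(ii) By Lemma~\ref{lem:sequences}~(ii), there is a surjection $Q\colon X\to Z$, where $Z$ has an unconditional basis $(z_n)_{n\ge0}$ with $(z_n^*)$ weakly clustering. Put $e^*:=Q^*z_0^*$ and $Y:=\ker e^*$, and choose $e$ with $Qe=z_0$. Identify $Y^*$ with the annihilator of $e$. The functionals $g_n:=Q^*z_n^*$, $n\ge1$, form a weakly clustering sequence in $Y^*$. Let
\[
C:=\{y\in Y:\ g_n(y)\le0\text{ for all }n\ge1\}\quad\text{and}\quad K:=C\cap B_Y.
\]
Given $y\in Y$, unconditionality and the open mapping theorem provide $c\in Y$ with $Qc=\sum_{n\ge1}\min\{g_n(y),0\}z_n$ and $\norm{c}\le\kappa\norm{y}$, where $\kappa$ does not depend on $y$. Both $c$ and $c-y$ belong to $C$. So $K-K$ is a neighborhood of $0$ in $Y$, and $\cconv(\pm(e+K))$ is the unit ball of an equivalent norm on $X$. (This is the shape of the ball used in \cite{HLPV}.) The dual norm of $se^*+f$, where $f\in Y^*$, is
\[
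\sup_{y\in K}\abs{s+f(y)}=\max\{s+N(f),\,-s+N(-f)\},\qquad N(f):=\sup_{y\in K}f(y).
\]
Since $N\ge0$ and $N(g_n)=0$, Lemma~\ref{lem:orderunit} shows that $e^*$ is a super Daugavet point of $X^*$. Note that $e^*$ attains its norm at $e$.

(iii) Splitting the complemented sequence into two halves, write $X=X_1\oplus X_2$, where $X_1$ contains an unconditional basic sequence and $X_2$ is infinite dimensional with an unconditional basis. By (i) and (ii), we can renorm these spaces so that there are super Daugavet points $x_1\in X_1$ and $x_2^*\in X_2^*$, and a vector $x_2\in S_{X_2}$ with $x_2^*(x_2)=1$. Give $X$ the norm of $X_1\oplus_\infty X_2$, and put $x:=(x_1,x_2)$ and $x^*:=(0,x_2^*)$. Then $x^*(x)=1$.

Both points are super Daugavet points, by the following known argument (cf.\ \cite[Remark~3.28]{MPRZ}). For $x$, it suffices to perturb the first coordinate. For $x^*$, write a given element of $B_{X^*}$ as $(f,tg)$ with $t=1-\norm{f}$ and $\norm{g}\le1$. Take a net $(g_\alpha)$ in $B_{X_2^*}$ with $g_\alpha\to g$ weakly and $\norm{x_2^*-g_\alpha}\to2$. Then $(f,tg_\alpha)\to(f,tg)$ weakly in $B_{X^*}$, and
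\[
\norm{x^*-(f,tg_\alpha)}=1-t+\norm{x_2^*-tg_\alpha}\ge\norm{x_2^*-g_\alpha}\longrightarrow2.\qedhere
\]
\end{proof}

\begin{corollary}
The space $\ell_1$ has an equivalent norm with a super Daugavet point, and this norm can be chosen dual to a norm on $c_0$. Every infinite dimensional Banach lattice, and every infinite dimensional space with the Schur property, can be renormed with a super Daugavet point.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:B}~(ii) to $c_0$. For the rest, apply Theorem~\ref{thm:B}~(i) to a disjoint sequence and to a copy of $\ell_1$, respectively.
\end{proof}

\section{An isomorphic obstruction}\label{sec:obstruction}

In a separable reflexive space, a super Daugavet point gives rise to a weakly dense subset of the ball which stays away from a cone containing a seminormalized weakly null sequence. We construct a space in which no bounded convex set containing $0$ has such a subset.

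\subsection{Spaces of Gowers--Maurey type}

We follow the method of Gowers and Maurey \cite{GM}, which builds on \cite{MR,Schlumprecht}, in the mixed Tsirelson form of \cite{AD,AT}. The estimates in this subsection are versions of the standard ones. We prove them because we need a particular growth of the parameters.

For $x\in c_{00}$, let $\ran x$ be the smallest interval of $\N$ containing the support of $x$. For non-zero $x,y\in c_{00}$, we write $x<y$ if $\max\ran x<\min\ran y$, and $x>n$ if $\min\ran x>n$. The restriction of $x$ to an interval $E$ is denoted by $Ex$. Define
\[
n_0:=4,\qquad m_j:=n_{j-1}^2,\qquad n_j:=n_{j-1}^{m_j}\qquad(j\ge1).
\]
These numbers are powers of $2$, with $m_j\ge16$ and $n_j\ge2m_j^2$, and
\begin{equation}\label{eq:growth}
\frac{\log n_j}{m_j}\longrightarrow\infty.
\end{equation}
Consider the countable set of tuples $(j;f_1,\dots,f_d)$, where $j$ is odd, $d\ge0$, and the $f_t\in c_{00}$ have rational coordinates. Fix an injection $\sigma$ from this set into the even integers such that $\sigma(j;f_1,\dots,f_d)>j$.

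Let $W$ and $W_j$, $j\ge1$, be the smallest subsets of $c_{00}$ with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item $W$ contains the unit vectors $\pm e_n^*$, and $0\in W_j\subset W$ for all $j$.
\item If $j$ is even, $d\le n_j$ and $f_1<\dots<f_d$ belong to $W$, then $\frac1{m_j}\sum_tf_t\in W_j$.
\item If $j$ is odd, $d\le n_j$, $f_1<\dots<f_d$ and $f_t\in W_{\sigma(j;f_1,\dots,f_{t-1})}$ for all $t$, then $\pm\frac1{m_j}E\sum_tf_t\in W_j$ for every interval $E$.
\end{enumerate}
The space $\X$ is the completion of $c_{00}$ under $\norm{x}:=\sup_{f\in W}f(x)$. We treat at the same time a variant $\X_+$, which is needed only in Proposition~\ref{prop:variant}. It is obtained by adding one more rule, in which $\abs{f}$ is the coordinatewise modulus.
\begin{enumerate}[label=(W\arabic*),start=4]
\item In the situation of (W3), also $\pm\frac1{m_j}E\sum_t\abs{f_t}\in W_j$.
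\end{enumerate}
Unless a space is named, the statements below hold in both $\X$ and $\X_+$.

By induction on the construction, $W$ and all $W_j$ are symmetric and stable under restriction to intervals. In the case of $\X_+$ they are also stable under $f\mapsto\abs{f}$. Each non-zero coordinate of $f\in W$ has modulus $2^{-s}$ for an integer $s\ge0$, and we call the largest such $s$ the \emph{depth} of $f$. Every non-zero $f\in W_h$ equals $\frac1{m_h}\sum_{t\le d}f_t$ for some $d\le n_h$ and some $f_1<\dots<f_d$ in $W$ of smaller depth. In particular, $\norm{f}_\infty\le1/m_h$. The unit vectors form a normalized basis of the space, and $\norm{Ex}\le\norm{x}$ for every interval $E$.

For $d\in\N$, put
\[
\norm{x}_{(d)}:=\sup\Big\{\sum_{t\le d'}\abs{f_t(x)}:\ d'\le d,\ f_1<\dots<f_{d'}\text{ in }W\Big\}.
\]
Then $\norm{x}_{(1)}=\norm{x}$, and $\norm{x+y}_{(d+d')}\ge\norm{x}_{(d)}+\norm{y}_{(d')}$ if $x<y$. Also,
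\begin{equation}\label{eq:basic}
\abs{f(x)}\le\frac{\norm{x}_{(n_h)}}{m_h}\quad(f\in W_h),\qquad\quad\norm{x}_{(n_j)}\le m_j\norm{x}\quad(j\text{ even}).
\end{equation}
A \emph{$k$-average} is a vector $x=\frac1k(y_1+\dots+y_k)$ with $y_1<\dots<y_k$ and $\norm{y_i}\le1$. If $f_1<\dots<f_d$, then $\ran f_t$ meets $\ran y_i$ for fewer than $k+d$ pairs $(t,i)$. So every $k$-average satisfies
\begin{equation}\label{eq:average}
\norm{x}\le1\quad\text{and}\quad\norm{x}_{(k)}\le2.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $j\ge1$, $A,b\ge0$ and $x_1<\dots<x_{n_j}$. For an interval $I$ of indices, write $x_I:=\sum_{i\in I}x_i$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\norm{x_i}_{(n_{j-1})}\le A$ for all $i$;
\item $\abs{f(x_I)}\le A+b\abs{I}$ for all intervals $I$ and all $f\in W_h$ with $h\ge j$.
\end{enumerate}
Then $\norm{x_1+\dots+x_{n_j}}_{(n_{j-1})}\le n_j(4A/m_j^2+b)$.
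\end{lemma}

\begin{proof}
Let $\beta:=1/\log_2n_{j-1}$, so that $n_{j-1}^\beta=2$ and $n_j^\beta=2^{m_j}\ge m_j^2$. Call $f\in W$ \emph{good} if $\abs{f(x_I)}\le A\abs{I}^{1-\beta}+b\abs{I}$ for all intervals $I$. We claim that if $f_1<\dots<f_d$ are good and $d\le n_{j-1}$, then
\begin{equation}\label{eq:good}
\sum_t\abs{f_t(x_I)}\le4A\abs{I}^{1-\beta}+b\abs{I}.
\end{equation}
Let $S$ be the set of $i\in I$ for which $\ran x_i$ meets at least two of the intervals $\ran f_t$. Then $\abs{S}\le\min\{d,\abs{I}\}\le d^\beta\abs{I}^{1-\beta}\le2\abs{I}^{1-\beta}$, and by (a) each $i\in S$ contributes at most $A$ to the left-hand side. Let $I_t$ be the set of $i\in I\setminus S$ for which $\ran x_i$ meets $\ran f_t$. The sets $I_t$ are disjoint intervals. By H\"older's inequality, they contribute at most
\[
\sum_t\big(A\abs{I_t}^{1-\beta}+b\abs{I_t}\big)\le Ad^\beta\abs{I}^{1-\beta}+b\abs{I}\le2A\abs{I}^{1-\beta}+b\abs{I}.
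\]
This proves \eqref{eq:good}.

Now every $f\in W$ is good, by induction on the depth. For $f=\pm e_n^*$ use (a). For $f\in W_h$ with $h\ge j$ use (b). For $f\in W_h$ with $h<j$ use \eqref{eq:good} and $m_h\ge4$. Hence \eqref{eq:good} holds for all $f_1<\dots<f_d$ in $W$ with $d\le n_{j-1}$, and we conclude by taking $I=\{1,\dots,n_j\}$.
\end{proof}

Let $j$ be even. A vector $z$ is \emph{$j$-exact} if $z=\frac{m_j}{n_j}(x_1+\dots+x_{n_j})$, where $x_1<\dots<x_{n_j}$ and, for some integers $j\le h_1<\dots<h_{n_j}$,
\[
x_l\text{ is an }n_{h_l}\text{-average}\quad\text{and}\quad\sum_{i<l}\norm{x_i}_{\ell_1}\le m_{h_l}\qquad(l\le n_j).
\]

\begin{lemma}\label{lem:exact}
If $z$ is $j$-exact, then $\norm{z}\le\norm{z}_{(n_{j-1})}\le3$, and $\abs{f(z)}\le3/m_{\min\{h,j\}}$ for all $f\in W_h$ with $h\ne j$.
\end{lemma}

\begin{proof}
Let $f\in W_h$. If $h_l\ge h$, then $\abs{f(x_l)}\le2/m_h$ by \eqref{eq:basic} and \eqref{eq:average}. If $l$ is the last index with $h_l<h$, then $\abs{f(x_l)}\le1$ and $\sum_{i<l}\abs{f(x_i)}\le m_{h_l}/m_h\le1$. Therefore
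\[
\abs{f(x_I)}\le2+2\abs{I}/m_h
\]
for every interval $I$. Lemma~\ref{lem:upper}, with $A=2$ and $b=2/m_j$, gives $\norm{z}_{(n_{j-1})}\le8/m_j+2\le3$. By \eqref{eq:basic}, this also settles the case $h<j$. If $h>j$, the displayed estimate gives $\abs{f(z)}\le2m_j/n_j+2m_j/m_h\le3/m_j$.
\end{proof}

\begin{corollary}\label{cor:reflexive}
The spaces $\X$ and $\X_+$ are reflexive.
\end{corollary}

\begin{proof}
The basis is boundedly complete by the second inequality in \eqref{eq:basic}, since $n_j/m_j\to\infty$. If it were not shrinking, there would be a norm-one functional $\varphi$, a number $\delta>0$ and a normalized block sequence on which $\varphi\ge\delta$. From averages of this sequence we could form, for every even $j$, a $j$-exact vector $z$. Then $\delta m_j\le\varphi(z)\le3$, which is false for large $j$.
\end{proof}

Let $j$ be odd and $c>0$. A sequence $z_1<\dots<z_{n_j}$ is \emph{$(j,c)$-dependent} if there are functionals $z_i^*$ such that, with $j_i:=\sigma(j;z_1^*,\dots,z_{i-1}^*)$,
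\[
z_i\text{ is }j_i\text{-exact},\qquad z_i^*\in W_{j_i},\qquad\ran z_i^*\subset\ran z_i,\qquad z_i^*(z_i)=c.
\]

\begin{lemma}\label{lem:dependent}
Let $(z_i)$ be $(j,c)$-dependent.
\begin{enumerate}
\item For every set $J$ of indices, $\norm{\sum_{i\in J}z_i}\ge c\abs{J}/m_j$.
\item There are signs $\eps_i$ with $\norm{\sum_i\eps_iz_i}\le16n_j/m_j^2$. In $\X$, one can take $\eps_i=(-1)^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the functional $\frac1{m_j}\sum_iz_i^*\in W_j$.

For (ii), note that $c\le3$. In $\X$, let $\eps_i:=(-1)^i$. In $\X_+$, put $\gamma_i:=\abs{z_i^*}(z_i)\in[-3,3]$, and choose $\eps_{2l}=-\eps_{2l-1}$ successively so that $\abs{\sum_{i\le2l}\eps_i\gamma_i}\le6$ for all $l$. For every interval $J$ we then have
\begin{equation}\label{eq:signs}
\Big|\sum_{i\in J}\eps_iz_i^*(z_i)\Big|\le6\qquad\text{and, in }\X_+,\qquad\Big|\sum_{i\in J}\eps_i\abs{z_i^*}(z_i)\Big|\le18.
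\end{equation}
We apply Lemma~\ref{lem:upper} to $x_i:=\eps_iz_i$ with $A=4$ and $b=0$. The integers $j_i$ are distinct and greater than $j$, so (a) follows from Lemma~\ref{lem:exact}. If $f\in W_h$ with $h>j$, then $j_i=h$ for at most one $i$, and the same lemma gives $\abs{f(x_I)}\le3+3n_j/m_{j+1}\le4$.

Now let $f\in W_j$ be non-zero. Then $f=\pm\frac1{m_j}E\sum_{t\le d}f_t'$, where $(f_t)$ is as in (W3), and either $f_t'=f_t$ for all $t$ or, in $\X_+$ only, $f_t'=\abs{f_t}$ for all $t$. Put $h_t:=\sigma(j;f_1,\dots,f_{t-1})$, so that $Ef_t'\in W_{h_t}$. We have $h_1=j_1$; let $q\le d$ be the largest index with $h_q=j_q$. Since $\sigma$ is injective, $f_i=z_i^*$ for $i<q$, and $h_t=j_i$ only if $t=i\le q$.

We split the sum of the terms $(Ef_t')(x_i)$, $t\le d$, $i\in I$, into three parts. The terms with $h_t\ne j_i$ contribute at most $n_j^2\cdot3/m_{j+1}=3$, by Lemma~\ref{lem:exact}. The terms with $t=i<q$ and $\ran z_i\subset E$ are indexed by an interval, so they contribute at most $18$ by \eqref{eq:signs}. At most three non-zero terms remain, one with $t=i=q$ and two at the ends of $E$, and each has modulus at most $3$. Thus $\abs{f(x_I)}\le30/m_j\le4$, which proves (b).
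\end{proof}

\begin{remark}\label{rem:procedure}
A $(j,c)$-dependent sequence can be built in finitely many steps, one average at a time. Suppose that we are building $z_i$, so that $j_i$ is already known. The previous choices determine integers $k$ and $n$ such that any $k$-average $x>n$ can be the next average in $z_i$. Choose any such $x$ with $\norm{x}>c$. Then choose $x^*\in W$ with $\ran x^*\subset\ran x$ and $x^*(x)\ge c$, and use the $k$-average $cx/x^*(x)$ in place of $x$. After $n_{j_i}$ steps, $z_i$ is complete, and we let $z_i^*$ be $1/m_{j_i}$ times the sum of the corresponding functionals $x^*$.

If $x_1<x_2<\dots$ are all the averages chosen in this procedure, then each $z_i$ is a sum of consecutive terms $a_sx_s$. The coefficient $a_s$ belongs to $(0,1]$ and is fixed at step $s$.
\end{remark}

\subsection{Weakly dense subsets of convex sets}

In \cite{GM}, averages are found in subspaces, where they can be normalized freely. In a bounded convex set this is impossible, and we need $k$-averages whose norms are bounded below independently of $k$. The next lemma provides them. It is the reason for requiring \eqref{eq:growth}.

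\begin{lemma}\label{lem:key}
Let $U\subset c_{00}$ be a convex subset of the unit ball with $0\in U$, and let $r,\delta>0$. Assume that for every $z\in U$ with $\norm{z}<r$ and every $n$, there is $u>n$ with $\norm{u}\ge\delta$ and $z+u\in U$. Then for all $k,n\in\N$, the set $U$ contains a $k$-average $x>n$ with $\norm{x}\ge r$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $k$ and $n$. We prove by induction on $s\ge0$ that for every $n'\ge n$ there is $y\in U$ with
\[
y>n'\quad\text{and}\quad\norm{y}_{((k+1)^s)}\ge(s+1)\delta.
\]
For $s=0$, apply the assumption to $z=0$. If the statement holds for $s$, choose $k$ such vectors $y_1<\dots<y_k$, and let $z$ be their average. Then $z>n$ is a $k$-average in $U$, so $\norm{z}<r$. Hence there is $u>z$ with $\norm{u}\ge\delta$ and $z+u\in U$. Since $k(k+1)^s+1\le(k+1)^{s+1}$,
\[
\norm{z+u}_{((k+1)^{s+1})}\ge\frac1k\sum_{i\le k}\norm{y_i}_{((k+1)^s)}+\norm{u}\ge(s+2)\delta.
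\]
This completes the induction.

For even $j$, take $s:=\lfloor\log n_j/\log(k+1)\rfloor$. By \eqref{eq:basic}, $(s+1)\delta\le m_j$. So $\delta\log n_j\le m_j\log(k+1)$ for all even $j$, contradicting \eqref{eq:growth}.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $K\subset\X$ be a bounded convex set with $0\in K$, and let $C\subset\X$ be a convex cone containing a seminormalized weakly null sequence. Then $\dist(G,C)=0$ for every weakly dense subset $G$ of $K$.
\end{proposition}

\begin{proof}
The function $\rho(x):=\dist(x,C)$ is sublinear, and $\rho(x)\le\norm{x}$. By scaling, assume that $K\subset\frac14B_\X$. Suppose that $\rho\ge4r$ on $G$ for some $r>0$. Then $r\le1/16$, so
\[
V:=\{x\in c_{00}:\ \dist(x,K)<r\}
\]
is a convex subset of $\frac12B_\X$ containing $0$. We will find a vector of norm at least $1$ in $V$.

\emph{Claim 1. If $y\in V$ and $\rho(y)<r$, then for all $k,n$ there is a $k$-average $x>n$ with $\norm{x}\ge r$ and $y+x\in V$.}

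We check that Lemma~\ref{lem:key} applies to $U:=V-y$ with $\delta=r/2$. Let $z\in U$ with $\norm{z}<r$, and let $n\in\N$. Choose $v\in K$ and $\eta\in(0,r/2)$ with $\norm{y+z-v}<r-\eta$. Then $\rho(v)<3r$. By weak density, there is $v'\in G$ such that the restriction of $v'-v$ to $\{1,\dots,n\}$ has norm less than $\eta$. So there is $u\in c_{00}$ with $u>n$ and $\norm{u-(v'-v)}<\eta$. Since $\norm{v'-v}\ge\rho(v')-\rho(v)>r$, we have $\norm{u}\ge r/2$. Also $\norm{y+z+u-v'}<r$, and hence $z+u\in U$.

\emph{Claim 2. For all $k,n$ and $\eps>0$, there is a $k$-average $x>n$ with $\norm{x}\ge1/2$ and $\rho(x)<\eps$.}

By the assumption on $C$, there are vectors $u\in c_{00}$ of norm $1/2$, supported arbitrarily far out, with $\rho(u)$ arbitrarily small. So Lemma~\ref{lem:key}, with both constants equal to $1/2$, applies to $U:=\{x\in c_{00}\cap B_\X:\rho(x)<\eps\}$.

Now let $c:=r/2$, and choose an odd $j$ so large that
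\[
\lambda:=\frac{2m_j}{cn_j}\le1\quad\text{and}\quad\frac{32}{cm_j}<\frac r2.
\]
We build a $(j,c)$-dependent sequence $(z_i)$ as in Remark~\ref{rem:procedure}. Let $P$ be the set of steps which contribute to some $z_i$ with $i$ even, and write
\[
y_s:=\lambda\sum_{t\le s,\ t\in P}a_tx_t,\qquad y_s':=\lambda\sum_{t\le s,\ t\notin P}a_tx_t\qquad(s\ge0).
\]
At step $s$, we choose the average $x_s$ by the following rule.
\begin{enumerate}[label=(\alph*)]
\item If $s\in P$, $y_{s-1}\in V$ and $\rho(y_{s-1})<r$, use Claim~1 to get $\norm{x_s}\ge r$ and $y_{s-1}+x_s\in V$. Then $y_s\in V$ by convexity, because $0<\lambda a_s\le1$.
\item In every other case, use Claim~2 to get $\norm{x_s}\ge1/2$ and $\rho(x_s)<2^{-s-1}r$.
\end{enumerate}
In both cases $\norm{x_s}>c$, so the procedure can be completed.

For every $s$, the vector $y_s-y_s'$ is the restriction of $\lambda\sum_i(-1)^iz_i$ to an initial interval. By Lemma~\ref{lem:dependent}~(ii) and rule (b),
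\[
\rho(y_s)\le\norm{y_s-y_s'}+\rho(y_s')\le\frac{32}{cm_j}+\frac r2<r.
\]
Since $y_0=0\in V$, it follows by induction that rule (a) was used at every step in $P$, and that $y_s\in V$ for all $s$. In particular, $\lambda\sum_{i\text{ even}}z_i\in V$. By Lemma~\ref{lem:dependent}~(i), this vector has norm at least $\lambda cn_j/(2m_j)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The space $\X$ is reflexive by Corollary~\ref{cor:reflexive}. Let $\nnorm{\cdot}$ be an equivalent norm on a closed subspace $Y$ of $\X$. Its unit ball $B$ is compact and metrizable in the weak topology. Suppose that $e$ is a super Daugavet point for this norm.

The sets $\{z\in B:\nnorm{e-z}>2-1/n\}$ are weakly open and weakly dense in $B$. By Baire's theorem,
\[
D:=\{z\in B:\ \nnorm{e-z}=2\}
\]
is weakly dense in $B$. In particular, some sequence $(v_n)$ in $D$ converges weakly to $e$. So the convex cone $C:=\{t(v-e):t\ge0,\ v\in B\}$ contains the seminormalized weakly null sequence $(v_n-e)$.

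The set $G:=-D$ is also weakly dense in $B$. If $z\in G$, then $\nnorm{e+z}=2$, so there is $\varphi\in Y^*$ with $\nnorm{\varphi}=\varphi(e)=\varphi(z)=1$. As $\varphi\le0$ on $C$, we get $\nnorm{z-y}\ge1$ for all $y\in C$. Thus $\dist(G,C)>0$, contrary to Proposition~\ref{prop:dense}.
\end{proof}

Finally, we show that the absence of unconditional basic sequences is not in itself an obstruction.

\begin{proposition}\label{prop:variant}
The reflexive space $\X_+$ contains no unconditional basic sequence, but it can be renormed with a super Daugavet point.
\end{proposition}

\begin{proof}
If $0\le x\le y$ in $c_{00}$ and $f\in W$, then $f(x)\le\abs{f}(y)\le\norm{y}$. So the basis of $\X_+$ satisfies \eqref{eq:normal}. It is weakly null by reflexivity, and Proposition~\ref{prop:normal} gives the renorming.

If $\X_+$ contained an unconditional basic sequence, then by reflexivity and the Bessaga--Pe{\l}czy\'nski theorem it would contain an unconditional block sequence $(y_n)$. Apply Lemma~\ref{lem:key} to the unit ball of $\spn\{y_n\}$, with $r=\delta=1/2$. By Remark~\ref{rem:procedure}, this span contains a $(j,1/4)$-dependent sequence for every odd $j$. Its terms are successive blocks of $(y_n)$, so Lemma~\ref{lem:dependent} shows that the unconditional constant of $(y_n)$ is at least $m_j/64$. This is impossible for large $j$.
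\end{proof}

We do not have an isomorphic characterization of the spaces with a super Daugavet renorming. Proposition~\ref{prop:normal} suggests a candidate.

\begin{question}
Does every Banach space with a super Daugavet point contain a weakly clustering basic sequence satisfying \eqref{eq:normal}?
\end{question}

\end{document}
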